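\documentclass[11pt]{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath, amsfonts, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\usepackage[ruled, noend, linesnumbered]{algorithm2e}
\DontPrintSemicolon
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}

\title{A Simple Online Rounding Scheme for Edge Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{online rounding scheme} reads a fractional solution to a linear program one entry at a time and rounds each entry on the spot.
Byrka and Shin (2025) showed that the \emph{edge cover} problem admits a $1.8$-competitive online rounding scheme in general graphs.

We give a short, self-contained proof of their theorem using a different scheme.
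Each endpoint of an arriving edge computes a deterministic bid, and the edge is selected with probability equal to the largest bid of an uncovered endpoint.
Feasibility follows from one elementary integral, and the competitive ratio from the probability of a union of two events.
With other constants, the same proof gives the slightly better ratio $16/9$.
\end{abstract}

\section{Introduction}

\emph{Linear programming (LP) rounding} turns a fractional solution into an integral one of comparable cost, and it underlies many approximation algorithms~\cite{williamson2011design}.
In some applications, notably \emph{multi-stage stochastic covering}~\cite{swamy2012sampling,byrka2018approximation}, the fractional solution becomes known only gradually.
One then needs an \emph{online} rounding scheme, which commits to each decision before seeing the remaining entries.

Byrka and Shin~\cite{byrka2025online} studied such schemes for the \emph{edge cover} problem.
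Here the edges of a graph arrive with their fractional values in an adversarial order, and the selected edges must in the end touch every vertex.
A ratio of $2$ is easy to attain: each vertex chooses one incident edge on its own, with probabilities bounded by the fractional values.
The main theorem of~\cite{byrka2025online} beats this baseline for \emph{general graphs} under \emph{edge arrivals}.

\begin{theorem}[Byrka and Shin~\cite{byrka2025online}] \label{thm:main}
    Edge cover admits a $1.8$-competitive online rounding scheme.
    More precisely, for every graph, fractional edge cover $x$, and arrival order, the scheme always outputs an edge cover, and it selects each edge $e$ with probability at most $1.8 \, x_e$.
\end{theorem}

In this paper, we give a simpler proof of Theorem~\ref{thm:main}.
The original proof, the only earlier one we are aware of, gains over the baseline by letting a vertex skip its own choice when a neighbor has already covered it.
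It therefore needs a \emph{lower} bound on the probability that the neighbors do so.
To obtain one, it makes each vertex ignore its coverage status with a tuned probability, and it adds a separate marking rule for edges that have one endpoint already fractionally covered.
It then matches a threshold density to the resulting bound.
It also splits the edges into small copies and estimates the discretization error.

Our gain has a different source: \emph{the two endpoints of an edge use the same random number}, so they sometimes choose the edge together and pay for it once.
For intuition, run the baseline sequentially.
A vertex $v$ that has not chosen an edge yet, which happens with some probability $q_v$, chooses the arriving edge $e$ with probability $x_e / q_v$ (capped at $1$).
Let $v$ be the endpoint for which this conditional probability is larger.
With a shared random number, the other endpoint adds to the cost only if $v$ has chosen earlier, so $e$ is selected with probability at most $x_e + (1 - q_v) \, x_e$.
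This saving fades as $q_v$ approaches $0$.
We even it out by letting each vertex choose faster at the beginning and more slowly at the end.

The resulting analysis never uses the possibility that a vertex is covered by a neighbor, and so it needs none of the devices listed above.
Edges of all sizes are treated alike, whether or not their endpoints are already fractionally covered.
The scheme is also fully adaptive, in the sense that a covered vertex never causes an edge to be selected.

\paragraph{Related Work}
Byrka and Shin~\cite{byrka2025online} also give a better scheme for bipartite graphs under one-sided vertex arrivals, as well as lower bounds; we do not revisit these results.
The idea of letting a vertex choose at a non-uniform rate is already present in their threshold density.
Using shared randomness to make several choices agree is the classical idea of \emph{correlated sampling}~\cite{kleinberg2002approximation,bavarian2016optimality}.
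It drives the offline rounding schemes for set cover based on exponential clocks~\cite{buchbinder2018simplex,ma2023order}, which inspired our scheme.
In those schemes an element compares the clocks of all the sets containing it, whereas our vertices must decide before their later edges are known.
Dividing a target probability by the probability of still being available is a standard step in online rounding; see, e.g., \cite{buchbinder2023lossless,naor2025online} for matchings.
Inequality~\eqref{eq:corr} below, which we verify directly, is a special case of Harris's inequality~\cite{harris1960lower}.

\section{Preliminaries}
We work in the model of~\cite{byrka2025online}.
Let $G = (V, E)$ be a graph, possibly with parallel edges, and let $c : E \to \R_{\geq 0}$ be its edge costs.
Write $\delta(v)$ for the set of edges at a vertex $v$.
A set $C \subseteq E$ \emph{covers} $v$ if $C \cap \delta(v) \neq \emptyset$, and it is an \emph{edge cover} if it covers all vertices.
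A \emph{fractional edge cover} is a vector $x \in \R_{\geq 0}^E$ such that
\begin{equation} \label{eq:lp}
    \sum_{e \in \delta(v)} x_e \geq 1 \quad \text{for every $v \in V$.}
\end{equation}

An oblivious adversary fixes $G$, $c$, a fractional edge cover $x$, and an order of the edges.
An \emph{online rounding scheme} sees each edge $e$ together with $x_e$ and $c(e)$, and it decides at once and for good whether $e$ joins its solution $C$.
Edges that arrive in a batch can be processed one by one in any fixed order.
The final $C$ must be an edge cover.
The scheme is \emph{$\rho$-competitive} if the expected cost of $C$ is at most $\rho \sum_{e \in E} c(e) \, x_e$ on every input.
We write $\delta_e(v)$ for the set of edges in $\delta(v)$ that arrive strictly before $e$.

\section{1.8-Competitive Rounding Scheme} \label{sec:scheme}
This section contains the scheme and the entire proof of Theorem~\ref{thm:main}.

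\paragraph{Scheme Description}
The rate at which a vertex chooses edges is given by the positive, nondecreasing function
\[
    g(z) := 1.2 \cdot \min \{ z + \tfrac12, \, 1 \}, \qquad z \in [0, 1].
\]
Each vertex $v$ stores a number $q_v \in [0, 1]$, initially $1$.
When an edge $e$ arrives, each endpoint $v$ computes its \emph{bid}
\begin{equation} \label{eq:bid}
    p_{v,e} :=
    \begin{cases}
        x_e \, g(q_v) / q_v & \text{if } x_e \, g(q_v) < q_v, \\
        1 & \text{otherwise,}
    \end{cases}
\end{equation}
and then multiplies $q_v$ by $1 - p_{v,e}$.
The scheme draws a single uniform number $Z_e \in (0, 1]$ and selects $e$ if $Z_e \leq p_{v,e}$ for some uncovered endpoint $v$; see Algorithm~\ref{alg:main}.
A vertex bids and updates $q_v$ whether or not it is covered.
Hence all the numbers $p_{v,e}$ and $q_v$ are determined by the input and are not random.

\begin{algorithm}[ht]
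    \caption{Rounding with one random number per edge} \label{alg:main}
    \KwIn{$G = (V, E)$ and a fractional edge cover $x$, revealed edge by edge}
    \KwOut{An edge cover $C$}
    $C \gets \emptyset$, and $q_v \gets 1$ for every $v \in V$\;
    \For{each arriving edge $e$}{
        \For{each endpoint $v$ of $e$}{
            Compute $p_{v,e}$ by \eqref{eq:bid}, and set $q_v \gets (1 - p_{v,e}) \, q_v$\;
        }
        Draw $Z_e$ uniformly from $(0, 1]$, independently of all earlier draws\;
        \If{$Z_e \leq p_{v,e}$ for some endpoint $v$ of $e$ not covered by $C$}{
            $C \gets C \cup \{e\}$\;
        }
    }
    \Return{$C$}\;
\end{algorithm}

\paragraph{Analysis}
We first check feasibility and then bound the probability of selecting an edge.

\begin{lemma} \label{lem:feasible}
    The output $C$ is always an edge cover.
\end{lemma}

\begin{proof}
A vertex that bids $1$ on an edge is covered once that edge has been processed.
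Suppose, for a contradiction, that some vertex $v$ never bids $1$.
By \eqref{eq:bid}, each $e \in \delta(v)$ then moves $q_v$ from its current value $q$ to $q' = q - x_e \, g(q) > 0$.
As $g$ is nondecreasing,
\[
    x_e = \frac{q - q'}{g(q)} \leq \int_{q'}^{q} \frac{\dd z}{g(z)}.
\]
The intervals $(q', q]$ of different edges in $\delta(v)$ are disjoint subsets of $(0, 1]$.
Summing and using $\ln 2 < 0.7$, we get
\[
    \sum_{e \in \delta(v)} x_e
    \leq \int_0^1 \frac{\dd z}{g(z)}
    = \frac{\ln 2 + \frac12}{1.2}
    < 1,
\]
which contradicts \eqref{eq:lp}.
\end{proof}

\begin{lemma} \label{lem:edge}
    Every edge $e$ satisfies $\Pr[e \in C] \leq 1.8 \, x_e$.
\end{lemma}

\begin{proof}
Name the endpoints $u, v$ of $e$ so that $p_{u,e} \leq p_{v,e}$, and let $q_u, q_v$ denote their stored values just before $e$ arrives.
For $w \in \{u, v\}$, let $\calA_w$ be the event that $Z_f > p_{w,f}$ for all $f \in \delta_e(w)$.
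By the update rule,
\[
    \Pr[\calA_w] = \prod_{f \in \delta_e(w)} (1 - p_{w,f}) = q_w.
\]
Moreover,
\begin{equation} \label{eq:corr}
    \Pr[\calA_u \wedge \calA_v] \geq q_u \, q_v.
\end{equation}
Indeed, both sides are products over the edges $f \in \delta_e(u) \cup \delta_e(v)$.
Their factors agree unless $f$ is parallel to $e$, in which case they are $1 - \max\{p_{u,f}, p_{v,f}\} \geq (1 - p_{u,f})(1 - p_{v,f})$.

If $w$ is uncovered when $e$ arrives, then $\calA_w$ holds, since an edge $f \in \delta_e(w)$ with $Z_f \leq p_{w,f}$ would have been selected.
Thus $e \in C$ implies
\[
    \big( \calA_v \text{ and } Z_e \leq p_{v,e} \big)
    \quad \text{or} \quad
    \big( \calA_u \text{ and } Z_e \leq p_{u,e} \big).
\]
Because $p_{u,e} \leq p_{v,e}$, the second event can occur without the first only if $\calA_v$ fails.
Since $Z_e$ is independent of the earlier draws,
\begin{align*}
    \Pr[e \in C]
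    & \leq p_{v,e} \Pr[\calA_v] + p_{u,e} \Pr[\calA_u \wedge \neg \calA_v] \\
    & \leq p_{v,e} \, q_v + p_{u,e} \, q_u \, (1 - q_v) \\
    & \leq x_e \, \big( g(q_v) + g(q_u) \, (1 - q_v) \big) \\
    & \leq 1.2 \, x_e \, \big( (q_v + \tfrac12) + (1 - q_v) \big)
    = 1.8 \, x_e.
\end{align*}
The last three inequalities use \eqref{eq:corr}, \eqref{eq:bid}, and the definition of $g$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is online and returns an edge cover by Lemma~\ref{lem:feasible}.
By Lemma~\ref{lem:edge}, its expected cost is $\sum_{e \in E} c(e) \Pr[e \in C] \leq 1.8 \sum_{e \in E} c(e) \, x_e$.
\end{proof}

\begin{remark}
    We chose the constants for ease of checking.
    For $g(z) := b \cdot \min\{z + t, 1\}$ with $b > 0$ and $t \in (0, 1]$, the integral in Lemma~\ref{lem:feasible} equals $(t - \ln t)/b$, and the factor in Lemma~\ref{lem:edge} becomes $b \, (1 + t)$.
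    The choice $t = 3/5$ and $b = 10/9$ satisfies $t - \ln t < 1.111 < b$, so it gives a $16/9$-competitive scheme, where $16/9 < 1.778$.
    For comparison, the constant in the analysis of~\cite{byrka2025online} is about $1.798$ before it is rounded up.
\end{remark}

\end{document}
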